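# False vacuum decay around black holes: analytic bounds on the suppression in the (3+1)-dimensional case

Claude

*Autonomous unpublished manuscript*

**Abstract.** In (3+1) spacetime dimensions, we bound analytically the suppression exponent of false vacuum decay around a black hole radiating into empty space. For a complex field with a cubic potential, the exponent vanishes linearly with the horizon radius. For the spherically symmetric massless Higgs model, it stays above a positive constant at all radii.

---

*1.* With the measured parameters of the Standard Model, the electroweak vacuum is metastable, although in flat space it lives far longer than the age of the Universe [1]. A small black hole (BH) is hot, and it has long been suspected that it can remove the exponential suppression of the decay [2]. An isolated BH, however, is not in equilibrium with its surroundings: the field around it is in the Unruh vacuum.

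At weak coupling the decay probability has the form
$$\mathcal P\sim e^{-F}. \tag{1}$$
A method for computing $F$ in the Unruh vacuum was developed in [3] and applied to two-dimensional models [3, 4]. In four dimensions, the equilibrium problem was studied in [5], and physical arguments against fast decay were given in [6]. Recently Gazizov, Gorbunov and Levkov [7] computed $F$ numerically in the four-dimensional Unruh vacuum, for a real field with
$$V=\tfrac12m^2\phi^2-\tfrac12gm\phi^3 . \tag{2}$$
They found a minimum $g^2F\simeq48$ and extrapolated to $52<g^2F<65$ at vanishing horizon radius $r_h$. They attributed the suppression to the $r^{-2}$ dilution of Hawking radiation and conjectured that it survives in other models, including the Higgs sector.

We show that this conjecture fails in general, and we establish it for the spherically symmetric massless Higgs model. The dilution argument does not cover modes with frequencies $\omega<m$. These cannot escape, so they equilibrate with the BH and can form a bound lump that grows until it destroys the vacuum. Our results are as follows.

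(i) Take the potential (2) for a complex field, $\phi=(\phi_1^2+\phi_2^2)^{1/2}$. This model has the same bounce and the same critical bubble as the real one. Yet its suppression disappears for small BHs:
$$244\,mr_h\lesssim g^2F\lesssim345\,mr_h ,\qquad mr_h\to0 . \tag{3}$$
The lower limit is the equilibrium exponent, and the upper limit is $\sqrt2$ times larger.

(ii) For a complex field with
$$V=\frac{m^2}2\phi^2-\frac\lambda4\phi^4+\frac{\sigma\lambda^2}{6m^2}\phi^6,\qquad0\le\sigma<\frac3{16}, \tag{4}$$
we obtain a bound that does not depend on the barrier,
$$\limsup_{r_h\to0}F\le\frac{64\pi^2}{3\lambda}. \tag{5}$$
The flat-space exponent, in contrast, diverges as $\sigma\to3/16$.

(iii) In the real model of [7], a small BH produces a collapsing cloud with suppression at most
$$\frac{256\pi^2}{45g^2}\simeq\frac{56.1}{g^2}. \tag{6}$$
This bounds the limit of $F$ if the collapse ends in vacuum decay. That last step is supported by published simulations, but we do not derive it.

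(iv) For the Higgs potential $V=-\lambda\phi^4/4$, in the spherically symmetric sector,
$$F\ge c/\lambda , \tag{7}$$
where the number $c>0$ is independent of $r_h$ and of the observation time.

The upper bounds rest on an asymptotic expansion in $mr_h$. The bound (7) involves no such expansion and no assumption about which saddle point dominates.

Decay triggered by a Q-ball that reaches a critical charge is known from solitosynthesis [8, 9]. Bound levels around a BH [10] and the collapse of clouds occupying them [11] are known as well. To our knowledge, their role in the decay of the Unruh vacuum has not been noticed.

*2.* We work in the fixed background
$$ds^2=f\,dt^2-dr^2/f-r^2d\Omega^2,\qquad f=1-r_h/r,$$
with tortoise coordinate $dx=dr/f$ and inverse Hawking temperature $\beta=4\pi r_h$. We write $d^3x=4\pi r^2dr$. In the Unruh vacuum, the modes $R$ leaving the horizon are thermal and the modes $L$ arriving from infinity are empty:
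$$\hat\rho=\hat\rho_R\otimes|0\rangle\langle0|_L,\qquad\hat\rho_R\propto e^{-\beta\hat H_R}.$$
The exponent $F$ is understood at leading order in the coupling. We take the weak-coupling limit at fixed $r_h$, observation time and number of modes, and then let the last two grow.

For the complex models we set $m=1$ and $\Phi=g(\phi_1+i\phi_2)=Re^{-i\theta}$, with $g^2\equiv\lambda$ in the case (4). Let
$$g^2V=v(R)=\tfrac12R^2+v_{\rm int}(R).$$
The spherically symmetric field equations read
$$f^{-1}(\ddot R-\dot\theta^2R)-r^{-2}(r^2fR')'+f\theta'^2R+v'(R)=0, \tag{8}$$
$$\partial_t\big(r^2f^{-1}R^2\dot\theta\big)=\big(r^2fR^2\theta'\big)' , \tag{9}$$
where primes on $R$ and $\theta$ denote $\partial_r$. Equation (9) expresses conservation of the global charge $Q=\int d^3x\,R^2\dot\theta/f$. Energies and charges are quoted without their common factor $1/g^2$.

*3.* We begin with two general inequalities. For a finite set of modes, $|0\rangle\langle0|_L\le Z_L\hat\rho_L$, where $\hat\rho_L$ is the thermal state at temperature $1/\beta$ and its partition function $Z_L$ does not depend on $g$. Hence the exponent cannot be smaller than in the equilibrium Hartle–Hawking state:
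$$F\ge F_{\rm HH}. \tag{10}$$

For the opposite direction, consider a classical real-time solution that starts as a wave of energy $E_w$ leaving the horizon, with nothing arriving from infinity. Suppose it ends with an expanding true-vacuum bubble. Let $\hat\rho'$ be the Unruh state coherently displaced by this wave. The displacement is unitary and acts only on thermal modes. It leaves the entropy unchanged and raises the mean energy by $E_w/g^2$, so
$$\mathrm{Tr}\,\hat\rho'(\ln\hat\rho'-\ln\hat\rho)=\beta E_w/g^2 .$$

As $g\to0$, the state $\hat\rho'$ follows the classical solution [12] and decays with probability $\mathcal P'\to1$. Relative entropy does not grow under evolution and measurement [13]. For the measurement with two outcomes, decay or no decay, this gives
$$\frac{\beta E_w}{g^2}\ge\mathcal P'\ln\frac{\mathcal P'}{\mathcal P}+(1-\mathcal P')\ln\frac{1-\mathcal P'}{1-\mathcal P}\ge\mathcal P'\ln\frac1{\mathcal P}-\ln2 .$$
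Therefore
$$g^2F\le\beta E_w . \tag{11}$$
The solution need not be a saddle point. A spherically symmetric solution thus bounds $F$ in the full theory.

*4.* We build the required solution from a family of stationary lumps. Cut space at $r_0=2r_h$, and look for solutions $\Phi=R(r)e^{-i\omega t}$ in the region $r>r_0$:
$$-r^{-2}(r^2fR')'-\omega^2R/f+v'(R)=0,\qquad R'(r_0)=R(\infty)=0 . \tag{12}$$
They extremize $E-\omega Q$, so $dE=\omega\,dQ$ along the family. Their size is $1/\kappa$, where $\kappa^2=1-\omega^2$. Up to relative corrections $O(\kappa r_h)$, eq. (12) becomes
$$-\Delta R+\kappa^2R-\frac{\omega^2r_h}{r}R+v_{\rm int}'(R)=0 . \tag{13}$$

There are two overlapping regimes.

- For $\kappa\ll1$, we may set $\omega=1$ in the Coulomb term and keep only the lowest power in $v_{\rm int}'$, which is $R^2$ or $R^3$. This equation has a unique positive radial solution for each $\kappa>r_h/2$ [14]. At $\kappa=r_h/2$ the solution branches off the linear ground state $e^{-r_hr/2}$.
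- For $\kappa\gg r_h$, the Coulomb term is negligible and we have a flat-space Q-ball. For both potentials it exists and is unique for all $0<\kappa\le1$ [15, 16].

In both regimes, the operator $L_+$ obtained by linearizing (13) has exactly one negative eigenvalue and no radial zero mode [14–16]. The solutions therefore persist under the small corrections. At small $r_h$ they form one smooth family, which starts at the false vacuum, $R\to0$, and ends at the critical bubble, $\omega=0$. We label its members by a parameter $s$, normalized so that the profile changes by order one when $s$ does.

*5.* We now let the field move slowly along this family and compute the wave that the BH must emit to make it do so.

Define the flux $J=-4\pi r^2\partial_x\Phi$ and the horizon area $\eta=4\pi r_h^2$. In the variables $(t,x)$ the field obeys a two-dimensional wave equation. The values of $\Phi$ and $J$ at $r_0$ for all times therefore determine the solution at $r<r_0$. In other words, we may choose $J(t)$ at $r_0$ freely, solve the exterior problem, and continue the result inward.

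The function $f$ becomes negligible within a distance $|\Delta x|\sim r_h\ln(1/r_h)$ from $r_0$. Our solution will have frequencies at most of order one and $J/\eta=O(\Phi)$. Across this distance, $\Phi$ and $J/\eta$ then change only by $O(r_h\ln r_h)\,|\Phi|$. Closer to the horizon,
$$\Phi=\Phi_{\rm out}(t-x)+\Phi_{\rm in}(t+x),\qquad2\dot\Phi_{\rm out}=\dot\Phi+J/\eta .$$
The outgoing energy flux is $\eta|\dot\Phi_{\rm out}|^2$, so to leading order
$$E_w=\int dt\,\frac{|J+\eta\dot\Phi|^2}{4\eta}\bigg|_{r=r_0}. \tag{14}$$

Let $R$ be the stationary profile with a slowly varying label $s(t)$, and let $\dot\theta=\omega(s)$. Integrating (9) from $r$ to infinity gives
$$4\pi r^2fR^2\theta'=-\dot Q_{>r},$$
where $Q_{>r}$ is the charge outside the radius $r$. With $R_0=R(r_0)$, this fixes $J=-ie^{-i\theta}\dot Q/R_0$. Substituting into (14) and dropping the small term $\eta\dot R_0^2/4$, we find
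$$E_w=\int dt\,\frac{(\dot Q+\eta\omega R_0^2)^2}{4\eta R_0^2}. \tag{15}$$

Where the charge has to decrease, we take $\dot Q=-\eta\omega R_0^2$. This is ordinary absorption by the BH, and it costs nothing. Where the charge has to increase, we take $\dot Q=+\eta\omega R_0^2$, and the integrand equals $\omega\dot Q=\dot E$. This is absorption run backward in time, as in the theory of thermal fluctuations [17].

A smooth version of this rule is
$$\dot s=\frac{\eta\omega R_0^2}{q},\qquad q=\big[(dQ/ds)^2+\delta^2Q^2\big]^{1/2}. \tag{16}$$
It gives $dE_w=\omega\,(dQ/ds+q)^2ds/4q$, which tends to $\max(dE,0)$ as $\delta\to0$. We take this limit after $r_h\to0$.

Let us check that the motion is slow. Since $Q\sim\omega R_0^2/\kappa^3$, the rate is $\dot s\lesssim r_h^2\kappa^3$. The internal frequencies of the lump are of order $\kappa^2$. The expansion parameter is therefore
$$\epsilon=\dot s/\kappa^2\lesssim r_h^2 ,$$
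uniformly along the family.

The phase gradient is $\theta'\sim\epsilon\kappa$. The terms neglected in (8) come from $\ddot R$, $\theta'^2$ and the radial variation of $\dot\theta$, and they are at most of order $\epsilon^2\kappa^2R$. We cancel them by a correction to $R$, found by inverting $L_+$. At the small-amplitude end of the family, we invert $L_+$ on functions orthogonal to $R$ and correct $\omega$ instead. Equation (9) then gives the next correction to $\theta$, and iteration yields a series in $\epsilon^2$. Nothing singular happens at the extrema of $Q$, because $L_+$ is invertible there.

It remains to keep the exact solution close to this series. A truncated series leaves a residual as small as any chosen power of $r_h$, and the nonlinear stage lasts only a power of $1/r_h$. So only exponentially growing perturbations are dangerous.

In the rotating frame, the quadratic energy contains $L_+$ and the operator for phase perturbations. The latter is nonnegative, since its zero mode $R$ has no nodes. Hence there is at most one growing radial mode. This mode solves second-order ordinary differential equations and has zero derivative at $r_0$, so it cannot also vanish there. It therefore couples to $J$. We keep it unexcited by a correction to $J$ as small as the residual, at negligible cost in (14).

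At early times our solution is an exponentially growing bound mode, and nothing arrives from infinity. At late times it approaches the critical bubble, where a push of negligible cost starts the expansion. Equation (11) now gives
$$g^2F\le4\pi r_hE_\uparrow\,[1+o(1)],\qquad E_\uparrow=\int\max(dE,0), \tag{17}$$
where $E_\uparrow$ is the total rise of the energy along the family.

*6.* Consider first the cubic potential, $v_{\rm int}=-R^3/2$. At $\kappa\sim r_h$ we have $R\sim\kappa^2$ and $E\sim\kappa$, so the Coulomb stage contributes only $O(r_h)$ to $E_\uparrow$.

At $\kappa\gg r_h$, the solution is a rescaled flat-space critical bubble, $R=\kappa^2R_s(\kappa r)$. The bubble has energy $E_s\simeq19.4$ [8]. Scaling gives $E-\omega Q=E_s\kappa^3$, and the derivative of this quantity with respect to $\omega$ is $-Q$. Hence
$$Q=3E_s\omega\kappa,\qquad E=E_s\kappa(3-2\kappa^2). \tag{18}$$
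The energy rises from zero to $\sqrt2E_s$ at $\kappa^2=1/2$, and then falls to $E_s$ at $\kappa=1$. Thus $E_\uparrow\to\sqrt2E_s$.

In equilibrium, a small BH induces decay by activation over the critical bubble [5, 7], so $g^2F_{\rm HH}=4\pi r_hE_s$ at leading order. The barrier is the same for real and complex fields because $|\nabla\Phi|\ge|\nabla R|$. Combining (10) and (17), we obtain
$$F_{\rm HH}\le F\le\sqrt2\,F_{\rm HH}\,[1+o(1)], \tag{19}$$
which is (3).

The potential $|\Phi|^3$ is twice differentiable but not analytic at the origin. At fixed $r_h$, this is inessential. Our solution can be started at a finite time, and it still ends in decay if the interaction is replaced by a sufficiently close polynomial in $|\Phi|^2$.

*7.* For the potential (4), the Coulomb stage has $E\sim1/r_h$ and dominates $E_\uparrow$. The region $\kappa\sim1$, which carries all dependence on $\sigma$, contributes $O(1)$ and drops out of (17) as $r_h\to0$. With $\mu=\kappa^2$, we are left with
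$$-\Delta R+\mu R-\frac{r_h}rR=R^3,\qquad E\simeq M\equiv\int d^3x\,R^2 . \tag{20}$$
We can bound the total rise of $M$ without solving this equation, by adapting a determinant argument from [16].

Define
$$K=\int d^3x\,|\nabla R|^2,\qquad Z=r_h\int d^3x\,R^2/r,\qquad P=\int d^3x\,R^4 .$$
Solutions of (20) extremize $\mathcal S=\frac12(K+\mu M-Z)-\frac14P$. Stationarity under $R\to\ell R$ and under $R\to\ell^{3/2}R(\ell r)$ gives
$$K+\mu M-Z=P,\qquad K=\tfrac12Z+\tfrac34P .$$
It follows that $\mathcal S=P/4$. Since $d\mathcal S/d\mu=M/2$, we have
$$K=\mu M+\tfrac12P,\qquad Z=2\mu M-\tfrac12P,\qquad dP/d\mu=2M . \tag{21}$$
In particular, $Z>0$ implies that $\xi\equiv P/\mu M<4$.

Now evaluate the quadratic form of $L_+$ on the three functions $\partial_\mu R$, $R$ and $rR'+\frac32R$. We use $L_+\partial_\mu R=-R$ and $L_+R=-2R^3$. The last diagonal entry is the second derivative of $\mathcal S$ under dilation, $K-\frac32P$. The result is
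$$G=\begin{pmatrix}-\frac12\,dM/d\mu&-M&0\\-M&-2P&-\frac32P\\0&-\frac32P&\mu M-P\end{pmatrix}.$$

The matrix $G$ has at most one negative eigenvalue, because $L_+$ has only one. It has at least one, because $G_{22}<0$. Therefore
$$\det G=P\left(\mu M+\frac P8\right)\frac{dM}{d\mu}-M^2(\mu M-P)\le0 .$$
Together with (21), this yields
$$\frac{d\ln M}{d\ln\mu}\le\frac{8(1-\xi)}{\xi(8+\xi)},\qquad\frac{d\ln\xi}{d\ln\mu}\ge\frac{(4-\xi)(2+\xi)}{\xi(8+\xi)}>0 . \tag{22}$$
So $\xi$ increases along the family, and $M$ decreases once $\xi>1$.

For $\xi<1$, dividing the two inequalities gives $d\ln M\le d\ln\bar M$, where
$$\bar M(\xi)=\frac{16\pi}{r_h}\,\frac{\xi(4-\xi)}{(2+\xi)^2}. \tag{23}$$
The normalization is chosen to match the linear limit $\xi\to0$, where $R\propto e^{-r_hr/2}$ and $M=16\pi\xi/r_h$. Hence $M\le\bar M$, and $\max(dM,0)\le d\bar M$ for $\xi<1$. To leading order,
$$E_\uparrow\le\bar M(1)=\frac{16\pi}{3r_h},$$
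and (17) gives (5).

The same calculation applies to the real model (2) while the field is small. To second order in the amplitude,
$$g\phi=a\cos\omega t+\tfrac34a^2-\tfrac14a^2\cos2\omega t .$$
At third order, the first harmonic obeys (20) with $R=\sqrt{15/8}\,a$. The energy is $\frac12\int d^3x\,a^2=\frac4{15}M$.

The real cloud also radiates. The Coulomb term sources the second harmonic with amplitude $\sim r_ha^2$, so the radiated power is $\sim r_h^2a^4$. This is smaller than the pumping power $\sim r_h^2a^2$ by a factor $a^2\sim r_h^2$, and we may neglect it.

A solution of (20) with $\xi\ge1$ collapses under a suitable, arbitrarily small perturbation [18]. Reaching it costs at most $\frac4{15}\cdot\frac{64\pi^2}{3g^2}$, which is (6).

We cannot follow the relativistic end of this collapse analytically. Collapse turning into expansion has been observed numerically for the potential (2) with a stabilizing quartic term, from other initial data [19]. If the same happens here, the extrapolated range $52<g^2F<65$ of [7] narrows to $52<g^2F<56.2$.

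*8.* A massless field has no bound levels, and for it we can exclude fast decay. Take $V=-\frac\lambda4(\phi\cdot\phi)^2$, where $\phi$ has any number of real components (four for the Higgs doublet). We keep only spherically symmetric modes, as in [7]. We set $r_h=1$ and rescale the field so that $\lambda$ plays the role of Planck's constant. In this section we estimate the free field, and in the next we use the estimate to bound $F$.

The radial modes $f_L$ and $f_R$ obey $-\chi''+U\chi=\omega^2\chi$ in the variable $x$, with $U=f/r^3\ge0$. They have unit incident amplitude. For each field component, define
$$u_z=\frac1{4\pi r}\int_0^\infty\!\frac{d\omega}{\sqrt\omega}\,e^{-i\omega t}(f_Lz_L+f_Rz_R)+\frac1{4\pi r}\int_{-\infty}^\infty\!d\omega\,\sqrt{\frac{n_\omega}{|\omega|}}\,e^{-i\omega t}f_Rz_T , \tag{24}$$
where $n_\omega=(e^{\beta|\omega|}-1)^{-1}$ and $f_{R,-\omega}=f_{R,\omega}^*$. Put $\phi_z=u_z+\bar u_z$. When the amplitudes $z$ are replaced by annihilation operators in their vacuum, $\phi_z$ has exactly the Unruh two-point function. The auxiliary amplitudes $z_T$ supply the thermal noise.

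We claim that
$$\int dt\,d^3x\,|u_z|^4\le S^4|z|^4 \tag{25}$$
with a finite number $S$, where $|z|^2$ is the total squared norm of the amplitudes. By the triangle inequality, it is enough to treat each component and each of the two integrals in (24) separately.

Let $\chi_\pm\to e^{\pm i\omega x}$ as $x\to\pm\infty$. Then $f_R=\gamma\chi_+$ and $f_L=\gamma\chi_-$, where $\gamma$ is the transmission amplitude. The Volterra equations for $\chi_\pm$ have the kernel $U(y)\sin[\omega|x-y|]/\omega$, whose modulus is largest at $\omega=0$. So $\chi_\pm$ are bounded by the static solutions:
$$|\chi_-|\le r,\qquad|\chi_+|\le r|\ln f| . \tag{26}$$
The Wronskian of $\chi_\pm$ has modulus $2\omega/|\gamma|$, which tends to $1$ as $\omega\to0$. Hence $|\gamma|\le C\min(\omega,1)$, where $C$ denotes numerical constants.

Flux conservation gives $\mathrm{Im}(\chi_\pm'/\chi_\pm)=\pm\omega/|\chi_\pm|^2$. Dividing the Wronskian by $\chi_+\chi_-$ and keeping the imaginary part, we get
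$$|\gamma|\big(|\chi_+|^2+|\chi_-|^2\big)\le2|\chi_+\chi_-| .$$
With (26), this implies
$$w_\omega(r)\equiv|f_L|^2+|f_R|^2\le4\min_\pm|\chi_\pm|^2\le16 ,$$
$$\int\frac{dr}{r^2}\,w_\omega\le8|\gamma|+|\gamma|^2\!\int dr\,\ln^2f\le C\omega .$$

Next we use the Cauchy–Schwarz method of [20]. Suppose that $u=\int d\omega\,b(\omega,r)e^{-i\omega t}$ with $|b|^2\le\varrho(\omega,r)|z(\omega)|^2$. Applying Plancherel's theorem to $u^2$ gives
$$\int dt\,d^3x\,|u|^4\le2\pi|z|^4\sup_\Omega\int d^3x\,d\omega\,\varrho(\omega,r)\,\varrho(\Omega-\omega,r). \tag{27}$$

For the first integral in (24), $\varrho\propto w_\omega/r^2\omega$. We bound the factor $w$ with the higher frequency by $16$ and integrate the other factor over $r$. The supremum is then at most
$$C\int_0^\Omega d\omega\,\frac{\min(\omega,\Omega-\omega)}{\omega(\Omega-\omega)}=2C\ln2 .$$

For the second integral, $\varrho\propto n_\omega|f_R|^2/r^2|\omega|$. The convolution in (27) is at most $\int d\omega\,\varrho^2$, so the supremum is bounded by
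$$C\int dr\,r^2\ln^4f\int d\omega\,\frac{n_\omega^2|\gamma|^4}{\omega^2}<\infty .$$
This proves (25). The Unruh state was essential in the last step: with thermal $L$ modes, the corresponding integral would diverge at low frequencies.

*9.* We convert (25) into a bound on tunneling by means of an exponential weight in phase space, a device familiar from microlocal analysis [21].

Retain any $N$ smooth wave packets in (24), so that $z\in\mathbb C^N$ and $[\hat a_i,\hat a_j^\dagger]=\lambda\delta_{ij}$. In the interaction picture, the Hamiltonian is the normal-ordered operator with symbol
$$h(\bar z,z)=-\tfrac14\int d^3x\,(\phi_z\cdot\phi_z)^2 .$$
Let $\mathcal Q(t,z)\ge0$ be the Husimi function, that is, the normalized coherent-state diagonal of the density matrix. It gives the distribution of the classical data $z$ with resolution $O(\sqrt\lambda)$. Initially $\mathcal Q=(\pi\lambda)^{-N}e^{-|z|^2/\lambda}$, and it evolves according to
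$$\lambda\,\partial_t\mathcal Q=2\,\mathrm{Im}\,h(\bar z,z+\lambda\partial_{\bar z})\,\mathcal Q .$$

Take a smooth function $\psi(t,z)$ that is constant outside a bounded set of $z$, and put $p=\partial\psi/\partial\bar z$. Integration by parts gives
$$\lambda\frac d{dt}\int e^{\psi/\lambda}\mathcal Q=\int e^{\psi/\lambda}\mathcal Q\,\big[\partial_t\psi+2\,\mathrm{Im}\,h(\bar z,z-p)+O(\lambda)\big]. \tag{28}$$
The bracket vanishes outside the bounded set. We may therefore make the Hamiltonian bounded below by adding an arbitrarily small multiple of $(\hat a^\dagger\hat a)^3$, which changes the bracket arbitrarily little.

The shift $z\to z-p$ at fixed $\bar z$ replaces $\phi_z$ by $\phi_z-u_p$. Let $A=\|\phi_z\|_4$ and $B=\|u_p\|_4$ be the spatial $L^4$ norms at time $t$. Hölder's inequality gives
$$2\,\mathrm{Im}\,h(\bar z,z-p)\le\mathcal H\equiv\tfrac12\big[(A+B)^4-A^4\big]\le4A^4+4B^4 . \tag{29}$$
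The function $\mathcal H$ is convex in $p$ and vanishes at $p=0$. We need a weight that satisfies $\partial_t\psi+\mathcal H\le0$.

Such a weight comes from a classical control problem. Let an arbitrary complex force $j(t,r)$ move the point $z$ according to
$$\langle p,\dot z\rangle=\int d^3x\,\bar u_p\cdot j\qquad\text{for all }p .$$
Assign to the force the cost per unit time
$$\mathcal L=\sup_{B\ge0}\big[2B\|j\|_{4/3}-\mathcal H\big]\ge\max\Big(0,\ \tfrac34\|j\|_{4/3}^{4/3}-4A^4\Big).$$
For a small constant $c$, define
$$\psi(t,z)=\min\Big\{c,\ \inf\Big[\,|z(0)|^2+\int_0^tdt'\,\mathcal L\,\Big]\Big\}, \tag{30}$$
where the infimum runs over trajectories that end at $z$.

Extending a trajectory by a short step shows that, for every $j$,
$$\partial_t\psi+2\,\mathrm{Re}\int d^3x\,\bar u_p\cdot j\le\mathcal L .$$
Maximizing over $j$ and using Legendre duality, we obtain $\partial_t\psi+\mathcal H\le0$.

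To make $\psi$ smooth, allow an extra velocity $\dot z\to\dot z+y$ at the price $|y|^2/\varepsilon$. The function (30) then becomes Lipschitz and obeys the inequality almost everywhere [22]. Trajectories with cost below $c$ have $\int|y|\,dt\le\sqrt{\varepsilon ct}$, so the estimates below are unaffected as $\varepsilon\to0$. Since $\mathcal H$ is convex in $p$, mollification preserves the inequality up to an arbitrarily small error.

We now show that trajectories with total cost below $c$ stay near the origin. Put
$$X^4=\int_0^tdt'\,A^4,\qquad Y^4=\int_0^tdt'\,\|j\|_{4/3}^{4/3}.$$
By (25) and duality, the force displaces $z$ by at most $SY^3$. The map from $j$ to the free field $u$ of the total displacement thus has norm at most $S^2$ from $L^{4/3}$ to $L^4$ in spacetime. By the Christ–Kiselev lemma [23], the retarded part of such a map has norm at most $C_0S^2$, with a universal $C_0$. Therefore
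$$\tfrac34Y^4\le c+4X^4,\qquad X\le2S\sqrt c+2C_0S^2Y^3,\qquad|z(t)|\le\sqrt c+SY^3 . \tag{31}$$

Choose $c\le1/(648S^4)$. As long as $X\le3S\sqrt c$, the first inequality gives $Y^4\le2c$, so $Y^3\le(2c)^{3/4}$. For small enough $c$, the other two then give $X<3S\sqrt c$ and $|z|<2\sqrt c$. Since $X$ is continuous and starts from zero, these bounds hold at all times. Hence $\psi=c$ wherever $|z|\ge2\sqrt c$, and the choice of $c$ depends only on $S$ and $C_0$.

Because $\psi(0,z)\le\min(c,|z|^2)$, the integral $\int e^{\psi/\lambda}\mathcal Q$ is initially at most a power of $1/\lambda$. By (28) and (29), it stays below $e^{o(1)/\lambda}$ at any fixed time. Thus
$$\int_{|z|\ge2\sqrt c}\mathcal Q\le e^{-[c-o(1)]/\lambda}. \tag{32}$$

Finally, data with $|z|<2\sqrt c$ do not lead to decay. Their classical evolution is driven by $j=i(\phi\cdot\phi)\phi$, for which $Y=X$. Then
$$X\le4S\sqrt c+2C_0S^2X^3 ,$$
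and for small $c$ this keeps $X$ bounded for all time. The spacetime integral of $\phi^4$ is finite, so the field disperses and no expanding bubble appears.

Decay therefore requires $|z|\ge2\sqrt c$, and (32) proves (7). The constant $c$ is independent of $N$ and of the time. It is also independent of $r_h$, which we scaled out.

*10.* To summarize, the fate of the false vacuum near a small BH depends on the bound states of the field. If a family of bound lumps connects the vacuum to the critical bubble, the BH can drive the field along it, with suppression at most (17). For the complex cubic model this suppression vanishes with $r_h$, and the Unruh exponent is within a factor $\sqrt2$ of the equilibrium one. For the massless Higgs potential there are no such lumps, and the suppression persists.

The new channel is slow. At its start, eq. (16) gives $\dot Q/Q=m^6r_h^5/2$, the inverse lifetime of the lowest bound level [10]. At $mr_h=0.1$ this corresponds to a time $2\times10^5/m$, far beyond the interval of $(25\text{–}30)/m$ used in [7]. The fixed-background approximation requires the BH to outlive this stage and to outweigh the lump. These conditions read $(mr_h)^4\gg m/M_{Pl}$ and $gM_{Pl}r_h\gg1$, and both hold for any given $mr_h$ when gravity is weak enough.

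Several questions remain open. We have not fixed the coefficient in (19) between $1$ and $\sqrt2$, and the use of (6) as a bound on decay awaits a simulation of the final collapse. The bound (7) covers spherical configurations at constant $\lambda$. Our value of $c$ is far below the flat-space value $8\pi^2/3$, so it establishes the suppression but gives no useful estimate of the electroweak lifetime.
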